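\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\newcommand{\mbb}{\mathbb}
\newcommand{\W}{\mathcal W}

\begin{document}

\title[Fourier restriction in low fractal dimensions]
{An elementary proof of Shayya's restriction theorem in low fractal dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E$ be the Fourier extension operator of a smooth compact hypersurface
$S \subset \mbb R^n$ whose second fundamental form is strictly positive.
Shayya proved global $L^2(S) \to L^q(Hdx)$ estimates for $E$ when the weight
$H$ has mass $O(R^\alpha)$ on balls of radius $R \geq 1$. His proof rests on
a weighted H\"older-type inequality and on the fractal restriction theorem of
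Du and Zhang. We prove his theorem in full from two textbook facts:
stationary phase and H\"ormander's $L^2$ bound for oscillatory integral
operators. No decoupling, multilinear restriction, wave packets, or induction
on scales is used, directly or through a citation. The main step is to
regroup the variables of a $TT^*$ form so that its phase becomes
non-degenerate. We also prove the H\"older-type inequality in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S \subset \mbb R^n$ is a smooth compact hypersurface, possibly
with boundary, whose second fundamental form is strictly positive. We write
$\sigma$ for its surface measure and
\[
Ef(x) = \int_S e^{-2\pi i x \cdot \xi} f(\xi) \, d\sigma(\xi)
\]
for its extension operator. By the Tomas--Stein theorem, $E$ maps $L^2(S)$ to
$L^q(\mbb R^n)$ for $q \geq (2n+2)/(n-1)$. Smaller exponents become possible
when $|Ef|^q$ is integrated over a thin set.

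Thinness is measured in \cite{shayya} as follows. Given $0 < \alpha \leq n$
and a measurable $H : \mbb R^n \to [0,1]$, put
\[
A_\alpha(H) = \sup_{x_0 \in \mbb R^n, \; R \geq 1}
R^{-\alpha} \int_{B(x_0,R)} H(x) \, dx,
\]
and call $H$ a {\it weight of dimension} $\alpha$ when this number is finite.
(All balls are closed.) The estimates in question are
\begin{equation}
\label{goal}
\int |Ef(x)|^q H(x) \, dx \lesssim A_\alpha(H) \| f \|_{L^2(S)}^q,
\end{equation}
with a constant that depends only on $S$, $n$, $\alpha$, and $q$.

To pass from one value of $\alpha$ to another, Shayya introduced the quantity
\[
M_\alpha F = \sup_{0 < A_\alpha(H) < \infty}
\Big( \frac{1}{A_\alpha(H)} \int F^\alpha H \, dx \Big)^{1/\alpha}
\]
and proved the following H\"older-type inequality.

\begin{thm}[{\cite[Theorem 1.1]{shayya}}]
\label{holder}
If $n \geq 1$ and $0 < \beta < \alpha \leq n$, then
$M_\alpha F \leq M_\beta F$ for every measurable
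$F : \mbb R^n \to [0,\infty)$.
\end{thm}

Our purpose is to give an elementary proof of the main restriction theorem of
\cite{shayya}, which is stated in the next section. That proof does not need
Theorem \ref{holder}, but we include a short proof of the inequality as well.

\section{Results and methodology}

\begin{thm}[{\cite[Theorem 2.1]{shayya}}]
\label{main}
Let $n \geq 2$. The estimate {\rm (\ref{goal})} holds for every
$f \in L^2(S)$ and every weight $H$ of dimension $\alpha$, provided
\[
q > \left\{ \begin{array}{ll}
2 & \mbox{ if \, $0 < \alpha < (n-1)/2$,} \\
4\alpha/(n-1) & \mbox{ if \, $(n-1)/2 \leq \alpha \leq n/2$,} \\
2\alpha+2 & \mbox{ if \, $n=2$ and $1 < \alpha < 2$,} \\
(2n/(n-1))+2-(n/\alpha) & \mbox{ if \, $n \geq 3$ and
$n/2 < \alpha \leq (n+1)/2$.}
\end{array} \right.
\]
\end{thm}

In \cite{shayya}, the first line comes from the decay of $\widehat{\sigma}$,
and the second is deduced from the first by Theorem \ref{holder} (see also
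the recent account in \cite[Section 3]{shayya2}). The depth lies in the last
two lines. They are deduced from the theorem of Du and Zhang \cite{dz}, whose
proof uses Bourgain--Demeter decoupling, multilinear restriction theory, and
induction on scales.

We obtain the first two lines together from one level-set estimate. The last
two are consequences of the next result, whose range is slightly wider when
$n \geq 3$. For example, at $n=3$ and $\alpha=2$ it gives $q > 10/3$ in place
of $q > 7/2$.

\begin{thm}
\label{high}
Let $n \geq 2$ and $n/2 < \alpha \leq n$. Then {\rm (\ref{goal})} holds for
every $f \in L^2(S)$ and every weight $H$ of dimension $\alpha$, provided
\[
q > \max \Big[ 4 - \frac{2(n-2)}{2\alpha-1}, \; \frac{2\alpha+2}{n-1} \Big].
\]
\end{thm}

Here is the idea. It is enough to bound $Ef_1 \, Ef_2$ for separated $f_1$
and $f_2$. Removing $f_2$ by Cauchy--Schwarz leaves a form
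\[
\iint \overline{u(x) Ef_1(x)} \, K(x-y) \, u(y) Ef_1(y) \, dx \, dy,
\]
where $K$ is the Fourier transform of a smooth measure on the cap carrying
$f_2$. Write $Ef_1(x)$ as an integral in $\xi$ and $Ef_1(y)$ as an integral
in $\eta$. Now group $x$ with $\eta$, and $y$ with $\xi$. Each dyadic piece
of the form becomes an oscillatory integral operator on $\mbb R^{2n-1}$ with
a non-degenerate phase, so H\"ormander's theorem bounds it. This is Lemma
\ref{key}, which takes the place of the Du--Zhang theorem.

The closest earlier work is that of Erdo\u{g}an \cite{erdogan}. He proved a
weighted bilinear estimate like our Proposition \ref{bilinear}, with a wider
range of exponents for $n \geq 3$, by adapting the wave packet and induction
on scales method of Wolff \cite{wolff} and Tao \cite{tao}. Thus our
contribution is the proof, not the exponents. We have not seen the regrouping
in Lemma \ref{key} elsewhere, although the determinant it produces is the
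transversality quantity of Lee \cite{lee} and Vargas \cite{vargas}. The other
ingredients are classical. The dyadic $TT^*$ argument is due to Tomas
\cite{tomas}, and its level-set form appears in Bourgain \cite{bourgain} and
in \cite[Proposition 6.1]{shayya}. The planar bilinear estimate goes back to
Fefferman \cite{fefferman}. The passage from bilinear to linear estimates is
that of Tao, Vargas, and Vega \cite{tvv}.

Section 3 proves Theorem \ref{holder} and is independent of the rest. Section
4 normalizes the problem and states the two results that we quote. Sections 5
and 6 treat the regimes $\alpha \leq n/2$ and $\alpha > n/2$, and Section 7
completes the proofs.

\section{Proof of the weighted H\"older-type inequality}

The proof in \cite{shayya} iterates a change of weight infinitely many times.
We use the same change of weight once, at the fixed point of the iteration.

\begin{proof}[Proof of Theorem \ref{holder}]
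Fix $H$ with $0 < A_\alpha(H) < \infty$ and put $I = \int F^\alpha H \, dx$.
We must show that $I \leq (M_\beta F)^\alpha A_\alpha(H)$. By monotone
convergence and homogeneity, we may assume that $F$ has bounded support and
$F \leq 1$. Then $I < \infty$, and we may assume $I > 0$. H\"older's
inequality on balls gives
\[
A_\beta(F^{\alpha-\beta} H)
\leq I^{1-\beta/\alpha} A_\alpha(H)^{\beta/\alpha}.
\]
Hence
\[
I = \int F^\beta \, (F^{\alpha-\beta} H) \, dx
\leq (M_\beta F)^\beta I^{1-\beta/\alpha} A_\alpha(H)^{\beta/\alpha}.
\]
Divide by $I^{1-\beta/\alpha}$ and raise to the power $\alpha/\beta$.
\end{proof}

\section{Preliminaries for the proofs of Theorems \ref{main} and \ref{high}}

\subsection{Normalization}

Let $\W_\alpha$ be the set of non-negative $w \in L^1(\mbb R^n)$ such that
$w(B(x,R)) \leq R^\alpha$ for all $x$ and all $R \geq 1$, where
$w(G) = \int_G w \, dx$. We consider smooth functions
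$\phi : \mbb R^{n-1} \to \mbb R$ with
\begin{equation}
\label{class}
\phi(0) = 0, \quad \nabla\phi(0) = 0, \quad \| \phi'' - I \| \leq 10^{-4},
\quad |\partial^\gamma \phi| \leq C_\gamma \;\; (|\gamma| \geq 3),
\end{equation}
the bounds holding on all of $\mbb R^{n-1}$. Implicit constants will depend
on $\phi$ only through the $C_\gamma$. Put
\[
\Sigma(\xi) = (\xi, -\phi(\xi)), \qquad
Tf(x) = T_\phi f(x)
= \int_{\mbb R^{n-1}} e^{i x \cdot \Sigma(\xi)} f(\xi) \, d\xi,
\]
and let $Q_0 \subset \mbb R^{n-1}$ be the half-open cube of diameter $1$
centered at the origin.

Near any of its points, $S$ lies, in suitable affine coordinates, on the
graph of $-|\xi|^2/2 - e(\xi)$ with $e(\xi) = O(|\xi|^3)$. A parabolic
dilation replaces $e(\xi)$ by $r^{-2} e(r\xi)$, which tends to zero in
$C^\infty(B(0,1))$ as $r \to 0$. Taking $r$ small and cutting this term off
smoothly outside $Q_0$, we get a function $\phi$ as in (\ref{class}). So $S$
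is covered by finitely many affine images of surfaces $\Sigma(Q_0)$.

An affine change of the frequency variable amounts to a linear change of $x$,
and this preserves $\W_\alpha$ up to a constant factor. Also,
$A_\alpha(H)^{-1} \chi_{B(0,N)} H \in \W_\alpha$ for every $N$. Therefore
(\ref{goal}) follows, by monotone convergence, from
\begin{equation}
\label{reduced}
\| Tf \|_{L^q(w)} \lesssim \| f \|_2
\qquad (f \in L^2(Q_0), \; w \in \W_\alpha).
\end{equation}

\subsection{The kernel}

Fix a smooth $\psi \geq 0$ on $\mbb R^{n-1}$ that equals $1$ on $B(0,1)$ and
is supported in $B(0,2)$. Given $|c| \leq 21$, let
\[
K(x) = \int e^{i x \cdot \Sigma(\zeta)} \psi(\zeta - c) \, d\zeta.
\]
If $f$ is supported in $B(c,1)$, $\| f \|_2 \leq 1$, and
$g \in L^1(\mbb R^n)$, then Fubini and Cauchy--Schwarz give
\begin{equation}
\label{ttstar}
\Big| \int g \, \overline{Tf} \, dx \Big|^2
\leq \int \psi(\zeta-c)
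\Big| \int g(y) e^{-i y \cdot \Sigma(\zeta)} dy \Big|^2 d\zeta
= \langle K \ast g, g \rangle.
\end{equation}

Write $x = (\bar{x}, x_n)$. By (\ref{class}), $\nabla\phi$ is a
diffeomorphism of $\mbb R^{n-1}$. So for $x_n \neq 0$ the phase
$x \cdot \Sigma(\zeta)$ has exactly one critical point $\zeta(x)$, given by
$\nabla\phi(\zeta(x)) = \bar{x}/x_n$. The critical value
$h(x) = x \cdot \Sigma(\zeta(x))$ is homogeneous of degree one, and
$\nabla h(x) = \Sigma(\zeta(x))$.

\begin{alphthm}[Stationary phase {\cite[Theorems 7.7.1 and 7.7.5]{hbook}}]
\label{stationary}
We have $K(x) = O((1+|x|)^{-n-1})$ for $|x_n| \leq 2$, and
\[
K(x) = e^{ih(x)} \sum_{j=0}^n |x_n|^{-j-(n-1)/2} a_j^\pm(\zeta(x))
+ O(|x|^{-n-1}) \qquad (\pm x_n \geq 1),
\]
where the $a_j^\pm$ are smooth and supported in $B(c,2)$. The error terms and
the derivatives of the $a_j^\pm$ are bounded uniformly in $c$ and $\phi$.
\end{alphthm}

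In particular, $|K(x)| \lesssim (1+|x|)^{-(n-1)/2}$. Applying a smooth dyadic
partition of unity in $|x_n|$ to the main term, we can write
\begin{equation}
\label{dyadic}
K = K_1 + \sum_{R = 2,4,8,\ldots} K_R, \qquad
K_R(x) = R^{-(n-1)/2} \, b_R(x/R) \, e^{ih(x)} \quad (R \geq 2).
\end{equation}
Here $\| K_1 \|_1 \lesssim 1$. The $b_R$ are bounded in $C^\infty$, uniformly
in $R$, and supported in the bounded set
$\{ 1/2 \leq |x_n| \leq 2, \; \zeta(x) \in B(c,2) \}$.

The second and last result that we quote is the following.

\begin{alphthm}[H\"ormander \cite{hormander}; see
{\cite[Chapter IX, \S 1]{stein}}]
\label{osc}
Let $a \in C_0^\infty(\mbb R^m \times \mbb R^m)$. Let $\Phi$ be real and
smooth near ${\rm supp} \, a$, with
$|\det \partial_X \partial_Y \Phi| \geq 1$ on ${\rm supp} \, a$. Then, for
$R \geq 1$,
\[
\Big| \iint e^{iR\Phi(X,Y)} a(X,Y) U(X) V(Y) \, dX dY \Big|
\leq C R^{-m/2} \| U \|_2 \| V \|_2.
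\]
The constant is uniform as long as ${\rm supp} \, a$ stays in a fixed ball,
and $a$ and $\Phi$ stay bounded in $C^\infty$ on a neighborhood of
${\rm supp} \, a$ of fixed width.
\end{alphthm}

\section{An estimate for the regime $0 < \alpha \leq n/2$}

\begin{prop}
\label{low}
The estimate {\rm (\ref{reduced})} holds for $q > \max[2, 4\alpha/(n-1)]$.
\end{prop}

\begin{proof}
Put $s = (n-1)/2$. Since $\W_\alpha$ increases with $\alpha$, we may assume
that $\alpha > s$ and $q > 2\alpha/s$. Let $\| f \|_2 = 1$, so that
$|Tf| \lesssim 1$. For $0 < \lambda \lesssim 1$, put
$G = \{ |Tf| > \lambda \}$ and $M = w(G)$. We apply (\ref{ttstar}) with $c=0$
and $g = w \chi_G Tf/|Tf|$. For every $R \geq 1$, this gives
\[
\lambda^2 M^2 \lesssim \int_G \int_G \frac{w(x) w(y)}{(1+|x-y|)^s} \, dy \, dx
\lesssim M R^{\alpha-s} + M^2 R^{-s}.
\]
The first term bounds the region $|x-y| \leq R$, summed over dyadic shells,
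and the second bounds the rest. Take $R = C\lambda^{-2/s}$ with $C$ large.
The second term is then absorbed by the left-hand side, and
$M \lesssim \lambda^{-2\alpha/s}$. Integrating against
$\lambda^{q-1} d\lambda$ over $0 < \lambda \lesssim 1$ proves
(\ref{reduced}).
\end{proof}

\section{A bilinear estimate for the regime $n/2 < \alpha \leq n$}

In this section, $c_1, c_2 \in B(0,21)$ satisfy $|c_1 - c_2| \geq 10$, and
$K$ and $K_R$ are the kernels of Section 4 with $c = c_2$.

\begin{lemma}
\label{key}
Suppose $f$ is supported in $B(c_1,1)$ and $\| f \|_2 \leq 1$. Then
\[
|\langle K_R \ast (u \, Tf), u \, Tf \rangle|
\lesssim R^{-(n-2)/2} \| u \|_2^2
\]
for all $u \in L^2(\mbb R^n)$ and $R = 2, 4, 8, \ldots$.
\end{lemma}

\begin{proof}
Tile $\mbb R^n$ by cubes of side $R$. Since $K_R$ is supported in $B(0,CR)$,
each cube interacts with $O(1)$ others. By Cauchy--Schwarz, it suffices to
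show that $J = \langle K_R \ast (u_2 Tf), u_1 Tf \rangle$ satisfies
\[
|J| \lesssim R^{-(n-2)/2} \| u_1 \|_2 \| u_2 \|_2
\]
when $u_1$ and $u_2$ are supported in a common ball of radius $O(R)$.
Translating $Tf$ only modulates $f$, so we may center this ball at the
origin.

We write out both copies of $Tf$, use (\ref{dyadic}), and rescale $x$ and $y$
by $R$:
\[
J = R^{2n-(n-1)/2} \int e^{iR\Phi} \, b_R(x-y) \, U(x,\eta) \, V(y,\xi)
\, dx \, d\eta \, dy \, d\xi,
\]
where
\begin{gather*}
U(x,\eta) = \overline{u_1(Rx)} f(\eta), \qquad
V(y,\xi) = u_2(Ry) \overline{f(\xi)}, \\
\Phi = h(x-y) - x \cdot \Sigma(\xi) + y \cdot \Sigma(\eta).
\end{gather*}
Without changing $J$, we multiply the amplitude $b_R(x-y)$ by
$\psi(\xi-c_1) \psi(\eta-c_1)$ and by fixed smooth cutoffs in $x$ and $y$. We
claim that Theorem \ref{osc} then applies, with $X = (x,\eta)$,
$Y = (y,\xi)$, and $m = 2n-1$. Since
$\| U \|_2 \| V \|_2 \leq R^{-n} \| u_1 \|_2 \| u_2 \|_2$ and
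\[
2n - \frac{n-1}{2} - \frac{2n-1}{2} - n = -\frac{n-2}{2},
\]
the claim implies the lemma.

Fix a point in the support of the amplitude, and put $z = x-y$ and
$\zeta = \zeta(z)$. Then $1/2 \leq |z_n| \leq 2$, $\xi, \eta \in B(c_1,2)$,
and $\zeta \in B(c_2,2)$. In particular, $\Phi$ has uniformly bounded
derivatives near this point, and only the determinant needs checking.

The vector $\nu(\xi) = (\nabla\phi(\xi),1)$ is orthogonal to each
$\partial_j \Sigma(\xi)$. Use the basis $e_1, \ldots, e_{n-1}, \nu(\xi)$ for
the $x$-directions and the basis $e_1, \ldots, e_{n-1}, \nu(\eta)$ for the
$y$-directions. Both bases have determinant one. In blocks of sizes $n-1$,
$1$, $n-1$, the matrix $\partial_X \partial_Y \Phi$ becomes
\[
\begin{pmatrix} \ast & \ast & -I \\ \ast & -D & 0 \\ I & 0 & 0 \end{pmatrix},
\qquad D = \nu(\xi) \cdot h''(z) \, \nu(\eta),
\]
so its determinant is $\pm D$.

To compute $D$, we differentiate
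$\nu(\xi) \cdot \nabla h(z) = \nabla\phi(\xi) \cdot \zeta - \phi(\zeta)$ with
respect to $z$ in the direction $\nu(\eta)$. The derivative of
$\nabla\phi(\zeta) = \bar{z}/z_n$ in this direction is
$(\nabla\phi(\eta) - \nabla\phi(\zeta))/z_n$. Therefore
\[
z_n D = \big( \nabla\phi(\xi) - \nabla\phi(\zeta) \big) \cdot
\phi''(\zeta)^{-1} \big( \nabla\phi(\eta) - \nabla\phi(\zeta) \big).
\]
By (\ref{class}), this differs from $(\xi-\zeta) \cdot (\eta-\zeta)$ by at
most $4 \cdot 10^{-4} \cdot 46^2 < 1$. Since $|\xi-\zeta| \geq 6$ and
$|\xi-\eta| \leq 4$,
\[
(\xi-\zeta) \cdot (\eta-\zeta)
\geq |\xi-\zeta| \big( |\xi-\zeta| - |\xi-\eta| \big) \geq 12.
\]
Thus $|D| \geq 11/2$, which proves the claim.
\end{proof}

\begin{prop}
\label{bilinear}
Suppose $n \geq 2$, $n/2 < \alpha \leq n$, and
\[
p > p_\alpha := 2 - \frac{n-2}{2\alpha-1}.
\]
If $f_j$ is supported in $B(c_j,1)$ for $j = 1,2$, and $w \in \W_\alpha$, then
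\[
\| Tf_1 \, Tf_2 \|_{L^p(w)} \lesssim \| f_1 \|_2 \| f_2 \|_2.
\]
\end{prop}

\begin{proof}
Note that $p_\alpha > 1$. Let $\| f_j \|_2 = 1$, $F_j = Tf_j$, and
$F = F_1 F_2$, so that $|F| \lesssim 1$. The frequencies of $F$ lie in a
fixed ball. Hence $F = F \ast \varphi$ for a fixed even Schwartz function
$\varphi$, and H\"older's inequality gives
\[
\int |F|^p w \, dx \lesssim \int |F|^p \, (w \ast |\varphi|) \, dx.
\]
The function $w \ast |\varphi|$ belongs to $\| \varphi \|_1 \W_\alpha$. It is
also $O(1)$, because $w$ has mass at most $1$ on each unit ball. So we may
assume that $w \leq 1$.

Suppose $n=2$, so that $p > 2$. On $B(c_1,1) \times B(c_2,1)$, the map
$(\xi,\eta) \mapsto \Sigma(\xi) + \Sigma(\eta)$ has Jacobian
$|\phi'(\xi) - \phi'(\eta)| \geq 1$. It is injective, since its second
component is strictly monotone on each segment where $\xi+\eta$ is constant.
A change of variables and Plancherel give $\| F \|_2 \lesssim 1$. As $F$ and
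$w$ are bounded, this suffices.

Now suppose $n \geq 3$. For $0 < \lambda \lesssim 1$, put
\[
G = \{ \lambda < |F| \leq 2\lambda, \; |F_1| \leq |F_2| \}, \qquad M = w(G).
\]
We will show that $M \lesssim \lambda^{-p_\alpha}$. By symmetry, the same
bound holds with $F_1$ and $F_2$ interchanged, and summing
$\lambda^{p-p_\alpha}$ over dyadic $\lambda \lesssim 1$ then finishes the
proof.

Let $u = w \chi_G \overline{F_1} F_2/|F|$ and $g = uF_1$. Then
\[
\int g \overline{F_2} \, dx \geq \lambda M, \qquad
|g| \leq (2\lambda)^{1/2} w \chi_G, \qquad \| u \|_2^2 \leq M.
\]
We claim that
\begin{equation}
\label{two}
|\langle K_R \ast g, g \rangle|
\lesssim M \min \big[ \lambda R^{\alpha-(n-1)/2}, \; R^{-(n-2)/2} \big]
\qquad (R = 1, 2, 4, \ldots).
\end{equation}
For $R=1$, the left-hand side is at most
$\| K_1 \|_1 \| g \|_2^2 \lesssim \lambda M \lesssim M$. For $R \geq 2$, the
second bound is Lemma \ref{key}, and the first follows from the size and
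support of $K_R$:
\[
|\langle K_R \ast g, g \rangle|
\lesssim \lambda R^{-(n-1)/2} \int_G w(B(x,CR)) \, w(x) \, dx.
\]

The first bound in (\ref{two}) grows geometrically and the second decays
geometrically. They agree at $R = \lambda^{-2/(2\alpha-1)}$. So
(\ref{ttstar}), applied to $f_2$, gives
\[
\lambda^2 M^2 \leq \sum_R |\langle K_R \ast g, g \rangle|
\lesssim M \lambda^{(n-2)/(2\alpha-1)},
\]
that is, $M \lesssim \lambda^{-p_\alpha}$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{high}}

\begin{proof}[Proof of Theorem \ref{high}]
We prove (\ref{reduced}). Put $p = q/2$. The hypothesis says that
$p > p_\alpha$ and $p > (\alpha+1)/(n-1)$.

Given distinct $\xi, \eta \in Q_0$, consider the dyadic subcubes
$\tau \ni \xi$ and $\tau' \ni \eta$ of diameter
$\delta = 1, 1/2, 1/4, \ldots$. Stop as soon as their centers are at least
$10\delta$ apart. The centers are then at most $21\delta$ apart. The
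resulting products $\tau \times \tau'$ partition $Q_0 \times Q_0$ minus the
diagonal, and each cube occurs in $O(1)$ of them. With
$f_\tau = \chi_\tau f$, we get
\begin{equation}
\label{whitney}
(Tf)^2 = \sum_{(\tau,\tau')} Tf_\tau \, Tf_{\tau'}.
\end{equation}

Fix a pair of diameter $\delta$, let $c$ be the center of $\tau$, and set
\begin{gather*}
\widetilde{\phi}(\omega) = \delta^{-2} \big( \phi(c+\delta\omega) - \phi(c)
- \delta \nabla\phi(c) \cdot \omega \big), \qquad
Lx = \big( \delta(\bar{x} - x_n \nabla\phi(c)), \, \delta^2 x_n \big), \\
f_1(\omega) = \delta^{(n-1)/2} f_\tau(c+\delta\omega), \qquad
f_2(\omega) = \delta^{(n-1)/2} f_{\tau'}(c+\delta\omega).
\end{gather*}
Then $\widetilde{\phi}$ satisfies (\ref{class}) with the same constants. The
functions $f_1$ and $f_2$ are supported as in Proposition \ref{bilinear},
they have the same $L^2$ norms as $f_\tau$ and $f_{\tau'}$, and
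\[
|Tf_\tau \, Tf_{\tau'}|(x) = \delta^{n-1}
|T_{\widetilde{\phi}} f_1 \, T_{\widetilde{\phi}} f_2|(Lx).
\]
The preimage under $L$ of a ball of radius $R \geq 1$ is covered by
$O(\delta^{-1})$ balls of radius $R/\delta$. So the push-forward of
$w \, dx$ by $L$ has its density in $C \delta^{-1-\alpha} \W_\alpha$, and
Proposition \ref{bilinear} gives
\[
\| Tf_\tau \, Tf_{\tau'} \|_{L^p(w)}
\lesssim \delta^{n-1-(\alpha+1)/p} \| f_\tau \|_2 \| f_{\tau'} \|_2.
\]
For each $\delta$, Cauchy--Schwarz gives
$\sum \| f_\tau \|_2 \| f_{\tau'} \|_2 \lesssim \| f \|_2^2$. By
(\ref{whitney}) and the triangle inequality in $L^p(w)$,
\[
\| Tf \|_{L^q(w)}^2
\lesssim \sum_{\delta = 1, 1/2, \ldots}
\delta^{n-1-(\alpha+1)/p} \| f \|_2^2 \lesssim \| f \|_2^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first two lines follow from Proposition \ref{low}. The third is Theorem
\ref{high} with $n=2$, because $\max[4, 2\alpha+2] = 2\alpha+2$ for
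$\alpha > 1$.

For the fourth, let $n \geq 3$ and $n/2 < \alpha \leq (n+1)/2$. Then
\[
\frac{2\alpha+2}{n-1} \leq \frac{n+3}{n-1} \leq \frac{2n}{n-1}.
\]
Also, $2\alpha(n-2) < (n-1)(2\alpha-1)$ because $2\alpha > n-1$, and so
\[
4 - \frac{2(n-2)}{2\alpha-1}
= \frac{2n}{n-1} + \frac{2(n-2)(2\alpha-n)}{(n-1)(2\alpha-1)}
< \frac{2n}{n-1} + \frac{2\alpha-n}{\alpha}.
\]
Both thresholds in Theorem \ref{high} are therefore smaller than
$(2n/(n-1)) + 2 - (n/\alpha)$, and the fourth line follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bourgain} J. Bourgain, {\it Besicovitch type maximal operators and
applications to Fourier analysis}, Geom. Funct. Anal. {\bf 1} (1991),
147--187.

\bibitem{dz} X. Du and R. Zhang, {\it Sharp $L^2$ estimates of the
Schr\"odinger maximal function in higher dimensions}, Ann. of Math. {\bf 189}
(2019), 837--861.

\bibitem{erdogan} M. B. Erdo\u{g}an, {\it A bilinear Fourier extension
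theorem and applications to the distance set problem}, Int. Math. Res. Not.
(2005), no. 23, 1411--1425.

\bibitem{fefferman} C. Fefferman, {\it Inequalities for strongly singular
convolution operators}, Acta Math. {\bf 124} (1970), 9--36.

\bibitem{hormander} L. H\"ormander, {\it Oscillatory integrals and
multipliers on $FL^p$}, Ark. Mat. {\bf 11} (1973), 1--11.

\bibitem{hbook} L. H\"ormander, {\it The Analysis of Linear Partial
Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{lee} S. Lee, {\it Bilinear restriction estimates for surfaces with
curvatures of different signs}, Trans. Amer. Math. Soc. {\bf 358} (2006),
3511--3533.

\bibitem{shayya} B. Shayya, {\it Fourier restriction in low fractal
dimensions}, Proc. Edinb. Math. Soc. {\bf 64} (2021), 373--407;
arXiv:1905.09513.

\bibitem{shayya2} B. Shayya, {\it Mizohata--Takeuchi with weights satisfying
dimensionality properties}, arXiv:2612.08904.

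\bibitem{stein} E. M. Stein, {\it Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{tao} T. Tao, {\it A sharp bilinear restriction estimate for
paraboloids}, Geom. Funct. Anal. {\bf 13} (2003), 1359--1384.

\bibitem{tvv} T. Tao, A. Vargas, and L. Vega, {\it A bilinear approach to the
restriction and Kakeya conjectures}, J. Amer. Math. Soc. {\bf 11} (1998),
967--1000.

\bibitem{tomas} P. A. Tomas, {\it A restriction theorem for the Fourier
transform}, Bull. Amer. Math. Soc. {\bf 81} (1975), 477--478.

\bibitem{vargas} A. Vargas, {\it Restriction theorems for a surface with
negative curvature}, Math. Z. {\bf 249} (2005), 97--111.

\bibitem{wolff} T. Wolff, {\it A sharp bilinear cone restriction estimate},
Ann. of Math. {\bf 153} (2001), 661--698.

\end{thebibliography}

\end{document}
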